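\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Gaussian prime constellations: a short proof]{A short proof that the Gaussian primes contain constellations of every shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

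\begin{abstract}
We give a short proof of Tao's theorem that, for any distinct $v_1,\ldots,v_k\in\Z[i]$, infinitely many of the sets $\{a+rv_1,\ldots,a+rv_k\}$, with $a\in\Z[i]$ and $r$ a positive integer, consist of Gaussian primes. It applies equally to subsets of the Gaussian primes of positive upper relative density.

There are three ingredients. The first is the Furstenberg--Katznelson theorem, which is the only deep result that we quote. The second is a transference argument that uses one explicit polynomial in $k$ dual functions, and needs no hypergraph removal lemma, regularity lemma, dense model theorem or counting lemma. The third is a one-variable correlation estimate for Selberg's sieve weight, proved without Fourier integrals or zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's theorem on arithmetic progressions in dense sets of integers has a multidimensional form, due to Furstenberg and Katznelson. We need it in the plane, whose lattice points we regard as the Gaussian integers $\Z[i]$. A \emph{shape} is a list $v_1,\ldots,v_k$ of distinct Gaussian integers, and a \emph{constellation} of that shape is a set $\{a+rv_1,\ldots,a+rv_k\}$ with $a\in\Z[i]$ and $r$ a positive integer.

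\begin{theorem}[Multidimensional Szemer\'edi theorem, finitary form \cite{fk}]\label{fk}
For every shape and every $\delta>0$ there is a positive integer $L$ such that every subset of $B_L:=\{x+iy\in\Z[i]:0\le x,y<L\}$ with at least $\delta L^2$ elements contains a constellation of that shape.
\end{theorem}

The Gaussian primes have density zero. Building on the Green--Tao theorem \cite{gt}, Tao \cite{tao} showed that they still contain constellations of every shape, and observed that his argument extends to relatively dense subsets. Our purpose is to give a simpler proof of both statements.

\begin{theorem}[Constellations in the Gaussian primes]\label{main}
The Gaussian primes contain infinitely many constellations of every shape. More generally, so does any set $A$ of Gaussian primes with
\begin{equation}\label{dense}
\limsup_{X\to\infty}\frac{|\{z\in A:|z|\le X\}|}{X^2/\log X}>0.
\end{equation}
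\end{theorem}

The set of all Gaussian primes obeys \eqref{dense}: there are $\gg X^2/\log X$ rational primes $p\equiv1\pmod 4$ up to $X^2$, and each is the norm of a Gaussian prime. Beyond this classical fact and Theorem \ref{fk}, we use only textbook number theory \cite{hw}: factorization in $\Z[i]$, the divisor bound, Bertrand's postulate, and the inequality $\prod_{p\le w}p\le4^w$.

The proof in \cite{tao} starts from a strengthened hypergraph removal lemma and transfers it to a sparse setting by an energy increment argument. It then verifies three pseudorandomness conditions for a sieve weight, through two estimates of Goldston--Y{\i}ld{\i}r{\i}m type. Conlon, Fox and Zhao \cite{cfz} showed that one of the three, the linear forms condition, is enough. Their theorem together with Tao's linear forms estimate is the simplest earlier proof known to us, and it is this route that Kai, Mimura, Munemasa, Seki and Yoshino \cite{kmmsy} extended to all number fields. It still requires the strengthened removal lemma, a sparse weak regularity lemma, a counting lemma, and a Fourier-analytic evaluation of sieve sums near the pole of $\zeta_{\Z[i]}$. We avoid all four by making the following changes.

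Firstly, we do not approximate the primes by a dense model. Given a sparse function $f$ with few constellations, we write down a $[0,1]$-valued function $g$ which also has few constellations and is close to $1$ on most of the mass of $f$. Both properties follow from elementary inequalities for $(1-y)^T$. As $g$ is a polynomial in dual functions, one Cauchy--Schwarz argument shows that it has large mean, contradicting Theorem \ref{fk}.

Secondly, we majorize the primes by Selberg's weight, expanded in Ramanujan sums. The constant term of this expansion is exactly $1$, and all other contributions to a correlation can be bounded in absolute value.

Thirdly, we take the $W$-trick as far as $\log N$, and work in a small region that is far from finitely many lines through the origin. The first choice makes every singular series $1+o(1)$. The second removes the correlations caused by complex conjugation, which need separate treatment in \cite{tao}. A single estimate in one variable then holds uniformly, with no exceptional cases.

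Several of the ideas are borrowed. Pseudorandom majorants, the $W$-trick, the weighted Cauchy--Schwarz argument, and the orthogonality of the majorant to products of dual functions are due to Green and Tao \cite{gt}; see also \cite[Sections 4--5]{tao}. Polynomials in dual functions of the kind used here appear in the work of Conlon and Gowers \cite{cg}. Replacing sparse functions by bounded ones, one position at a time, is the idea behind densification in \cite{cfz}. The function $g$ plays the part of a container in the sense of \cite{bms,st}, and Nenadov \cite{nenadov} has recently used a related part-by-part construction for random sets. The expansion of Selberg's weight is the enveloping sieve of Ramar\'e and Ruzsa \cite{rr}; see also \cite{gt-sieve} and \cite[Theorem 4.1]{ramare}. A $W$-trick of logarithmic length was used by Helfgott and de Roton \cite{hr}. Whatever we need from these sources is proved below.

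We fix a shape for the rest of the paper. After enlarging and relabelling it, we may assume that $v_1=0$, $v_2=1$, and $\{v_1,\ldots,v_k\}$ is symmetric under $v\mapsto-v$. All constants may depend on the shape. The letter $N$ denotes a large rational prime, and $o(1)$ a quantity tending to zero as $N\to\infty$. We put
\[
Z:=\Z/N\Z,\qquad \Gamma:=\Z[i]/N\Z[i],
\]
so that $\Gamma$ is a vector space over the field $Z$. Writing $\E$ for the uniform average, we define, for real functions on $\Gamma$,
\[
\Lambda(f_1,\ldots,f_k):=\E\Big(\prod_{j=1}^kf_j(x+rv_j)\,\Big|\,x\in\Gamma,\ r\in Z\Big),
\qquad \Lambda(f):=\Lambda(f,\ldots,f).
\]
The averaging argument of Varnavides \cite{var} puts Theorem \ref{fk} in the form that we shall use.

\begin{corollary}[Expectation form of Theorem \ref{fk}]\label{varn}
For each $0<\delta\le1$ there is $c(\delta)>0$ such that, for large $N$, every $g:\Gamma\to[0,1]$ with $\E(g)\ge\delta$ has $\Lambda(g)\ge c(\delta)$.
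\end{corollary}

\begin{proof}
Take $L$ from Theorem \ref{fk} for the density $\delta/4$, and let $N>L$. Choose $(x,r)\in\Gamma\times Z$ uniformly at random. The set $\{y\in B_L:g(x+ry)\ge\delta/2\}$ has expected size at least $\delta L^2/2$. So with probability at least $\delta/4$ it has at least $\delta L^2/4$ elements, and hence contains a constellation $\{y+dv_j\}_j$, necessarily with $y\in B_L$ and $1\le d<L$. For each such pair $(y,d)$, the point $(x+ry,rd)$ is uniform in $\Gamma\times Z$, so this constellation occurs with probability at most $(2/\delta)^k\Lambda(g)$. Therefore $\delta/4\le L^3(2/\delta)^k\Lambda(g)$.
\end{proof}

\section{Pseudorandomness and transference}

Let
\[
U:=\{v_j-v_l:j\ne l\},\qquad s:=|U|,\qquad M:=s2^s.
\]
Note that $1\in U$, and that the elements of $U\cup\{0\}$ remain distinct in $\Gamma$ when $N$ is large.

\begin{definition}[Pseudorandom measure]\label{pseudo}
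A function $\nu:\Gamma\to[0,\infty)$, given for each $N$ in an infinite set of primes, is \emph{pseudorandom} if $\max\nu\le N^{o(1)}$ and
\begin{equation}\label{line}
\E\Big(\prod_{j=1}^m\nu(a_j+ru_j)\,\Big|\,r\in Z\Big)=1+o(1)
\end{equation}
uniformly over $1\le m\le M$ and distinct pairs $(a_1,u_1),\ldots,(a_m,u_m)\in\Gamma\times U$.
\end{definition}

Multiplying out, we obtain for the same pairs
\begin{align}
\E\Big(\prod_{j=1}^m(\nu+1)(a_j+ru_j)\,\Big|\,r\in Z\Big)&=2^m+o(1),\label{plus}\\
\E\Big(\prod_{j=1}^m(\nu-1)(a_j+ru_j)\,\Big|\,r\in Z\Big)&=o(1).\label{minus}
\end{align}

\begin{theorem}[Relative multidimensional Szemer\'edi theorem]\label{relative}
For each $0<\delta\le1$ there is $\eta>0$ with the following property. If $\nu$ is pseudorandom and $N$ is large enough, then every $f$ with $0\le f\le\nu$ and $\E(f)\ge\delta$ has $\Lambda(f)>\eta$.
\end{theorem}

The proof uses two properties of the following functions.

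\begin{definition}[Dual function]
A \emph{dual function} for $\nu$ is a function on $\Gamma$ of the form
\[
D(x)=\E\Big(\prod_{u\in U}h_u(x+ru)\,\Big|\,r\in Z\Big),\qquad\text{where }0\le h_u\le\nu+1\text{ for all }u\in U.
\]
\end{definition}

The first property is immediate from \eqref{plus}: for large $N$, every dual function obeys
\begin{equation}\label{bounded}
0\le D\le C:=2^{s+1}.
\end{equation}
The second is proved in the next section.

\begin{proposition}[Orthogonality to products of dual functions]\label{orth}
If $\nu$ is pseudorandom and $K\ge0$ is fixed, then
\[
\E\big((\nu-1)D_1\cdots D_K\big)=o(1)
\]
uniformly over all dual functions $D_1,\ldots,D_K$, not necessarily distinct.
\end{proposition}

The idea behind Theorem \ref{relative} is this. If $f$ has few constellations, then most of its mass lies at points that complete few constellations when put in the first position. We may replace $f$ in that position by the set of \emph{all} such points, and the count stays small. We then treat the other positions in turn.

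\begin{proof}[Proof of Theorem \ref{relative} assuming Proposition \ref{orth}]
Let $\eta_k:=\frac12c(\delta/2)$, with $c$ as in Corollary \ref{varn}, and for $j=k,k-1,\ldots,1$ put
\[
T_j:=\lceil C/\eta_j\rceil,\qquad\eta_{j-1}:=\frac{\delta}{4kT_j}.
\]
These numbers do not depend on $N$. We take $\eta:=\eta_0$, and suppose for contradiction that $\Lambda(f)\le\eta_0$.

For $j=1,\ldots,k$ in turn, define
\begin{align*}
D_j(x)&:=\E\Big(\prod_{l<j}g_l\big(x+r(v_l-v_j)\big)\prod_{l>j}f\big(x+r(v_l-v_j)\big)\,\Big|\,r\in Z\Big),\\
g_j(x)&:=\big(1-D_j(x)/C\big)^{T_j}.
\end{align*}
By induction and \eqref{bounded}, each $D_j$ is a dual function (take $h_u=1$ for the unused $u$) and $0\le g_j\le1$. Let $\Lambda_j:=\Lambda(g_1,\ldots,g_j,f,\ldots,f)$ for $0\le j\le k$. Translating $x$ by $-rv_j$ shows that
\[
\Lambda_{j-1}=\E(fD_j),\qquad\Lambda_j=\E(g_jD_j)\qquad(1\le j\le k).
\]
For $0\le y\le1$ and integers $T\ge1$ we have
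\[
y(1-y)^T\le 1/T,\qquad1-(1-y)^T\le Ty.
\]
The first inequality gives $\Lambda_j\le C/T_j\le\eta_j$ for $j\ge1$, while $\Lambda_0\le\eta_0$ by assumption. The second then gives
\[
\E\big(f(1-g_j)\big)\le T_j\,\E(fD_j)\le T_j\eta_{j-1}=\frac{\delta}{4k}.
\]

Now set $g:=g_1\cdots g_k$. Since $1-g\le\sum_j(1-g_j)$, we have
\[
\E(\nu g)\ge\E(fg)\ge3\delta/4.
\]
But $g$ is a polynomial in $D_1,\ldots,D_k$ whose degree and coefficients are independent of $N$. Proposition \ref{orth} therefore gives $\E(g)=\E(\nu g)+o(1)\ge\delta/2$ for large $N$. By Corollary \ref{varn} and the bounds $g\le g_j$,
\[
c(\delta/2)\le\Lambda(g)\le\Lambda_k\le\eta_k=\tfrac12c(\delta/2),
\]
which is absurd.
\end{proof}

\section{Products of dual functions, and the proof of Proposition \ref{orth}}

We shall apply the Cauchy--Schwarz inequality once for each direction $u\in U$. Each dual function keeps its own averaging variable throughout. This is why correlations of order at most $M$ suffice, however large $K$ is. Constants and $o(1)$ terms in this section may depend on $K$.

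Let $h_{l,u}$ be the functions defining $D_l$. We must show that
\[
Q:=\E\Big((\nu-1)(x)\prod_{l=1}^K\prod_{u\in U}h_{l,u}(x+r_lu)\,\Big|\,x\in\Gamma,\ r_1,\ldots,r_K\in Z\Big)
\]
is $o(1)$. For $t\in Z^U$ and $u\in U\cup\{0\}$ let $\psi_u(t):=\sum_{v\in U}t_v(v-u)\in\Gamma$. Suppressing the dependence on $x,r_1,\ldots,r_K$, define $F_0(t):=(\nu-1)(x+\psi_0(t))$ and, for $u\in U$,
\[
F_u(t):=\prod_{l=1}^Kh_{l,u}(x+r_lu+\psi_u(t)),\qquad
H_u(t):=\prod_{l=1}^K(\nu+1)(x+r_lu+\psi_u(t)).
\]
Then $0\le F_u\le H_u$, and neither function depends on $t_u$. Translating $x$ by $\psi_0(t)$ and every $r_l$ by $-\sum_vt_v$, and then averaging over $t$, we find that $Q=\E(F_0\prod_{u\in U}F_u)$.

Let $t'\in Z^U$ be a second variable. For $\omega\subseteq U$, let $t^\omega$ be obtained from $t$ by replacing $t_v$ with $t'_v$ for all $v\in\omega$. For $S\subseteq U$ write $\Box_SF:=\prod_{\omega\subseteq S}F(t^\omega)$, and put
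\[
Q_S:=\E\Big(\Box_SF_0\prod_{u\in U\setminus S}\Box_SF_u\prod_{u\in S}\Box_{S\setminus\{u\}}H_u\Big),
\]
the average being over $x,r_1,\ldots,r_K,t,t'$. Thus $Q_\emptyset=Q$.

\begin{example}
With only two directions $u,v$, the first two of these quantities would read
\begin{align*}
Q_\emptyset&=\E\big(F_0(t_u,t_v)\,F_v(t_u)\,F_u(t_v)\big),\\
Q_{\{u\}}&=\E\big(F_0(t_u,t_v)F_0(t'_u,t_v)\,F_v(t_u)F_v(t'_u)\,H_u(t_v)\big).
\end{align*}
\end{example}

\begin{lemma}[Cauchy--Schwarz]\label{cs}
If $v\in U\setminus S$, then $Q_S^2\le\E(\Box_SH_v)\,Q_{S\cup\{v\}}$.
\end{lemma}

\begin{proof}
Write the integrand of $Q_S$ as $\Box_SF_v\cdot P$, and let $P_*$ be the average of $P$ over $t_v$. Since $0\le\Box_SF_v\le\Box_SH_v$ and neither depends on $t_v$,
\[
Q_S^2=\E(\Box_SF_v\cdot P_*)^2\le\E(\Box_SH_v)\,\E(\Box_SH_v\cdot P_*^2).
\]
The variable $t'_v$ has not yet been used. Expanding $P_*^2$ as an average over $t_v$ and $t'_v$ turns the last expectation into $Q_{S\cup\{v\}}$.
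\end{proof}

\begin{proof}[Proof of Proposition \ref{orth}]
By $s$ applications of Lemma \ref{cs}, it is enough to show that $\E(\Box_SH_v)=O(1)$ for $v\in U\setminus S$, and that $Q_U=o(1)$.

Call $(t,t')$ \emph{good} if, for each $u\in U\cup\{0\}$, the points $\psi_u(t^\omega)$ with $\omega\subseteq U\setminus\{u\}$ are distinct. If two such sets $\omega$ differ at $v$, then $t'_v$ appears in the difference of the corresponding points with the non-zero coefficient $\pm(v-u)$. Hence all but a proportion $O(1/N)$ of the pairs are good. Our integrands are at most $N^{o(1)}$ in absolute value, so the remaining pairs contribute $o(1)$. We may thus fix a good pair; the estimates that follow are uniform in this pair.

For fixed $x$, the average of $\Box_SH_v$ over $r_1,\ldots,r_K$ is the $K$th power of an average of the form \eqref{plus}, with the distinct pairs $(x+\psi_v(t^\omega),v)$, $\omega\subseteq S$. It is therefore $O(1)$.

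Likewise, the average of $\prod_{u\in U}\Box_{U\setminus\{u\}}H_u$ over $r_1,\ldots,r_K$ is $2^{mK}+o(1)$, uniformly in $x$. Here we apply \eqref{plus} to the $m=s2^{s-1}$ distinct pairs $(x+\psi_u(t^\omega),u)$ with $u\in U$ and $\omega\subseteq U\setminus\{u\}$. As $F_0$ does not involve the $r_l$, the integrand of $Q_U$ has average
\[
2^{mK}\,\E(\Box_UF_0\mid x\in\Gamma)+o(1)\,\E\big(|\Box_UF_0|\bigm|x\in\Gamma\big).
\]
In both expectations replace $x$ by $x+r$ and average first over $r\in Z$. The $2^s$ pairs $(x+\psi_0(t^\omega),1)$ are distinct. So the first expectation is $o(1)$ by \eqref{minus}, and the second is $O(1)$ by \eqref{plus}, since $|\nu-1|\le\nu+1$. Thus $Q_U=o(1)$.
\end{proof}

\section{Constellations in the Gaussian primes}

We now reduce Theorem \ref{main} to the construction of a majorant. From here on $p$ denotes a rational prime, $\fp$ a non-zero prime ideal of $\Z[i]$, and $\Nm$ the norm. Put
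\[
w:=\log N,\qquad W:=\prod_{p\le w}p\le4^w\le N^2,\qquad\kappa:=\prod_{\fp\mid W}\Big(1-\frac1{\Nm\fp}\Big).
\]
There are $\kappa W^2$ invertible residue classes in $\Z[i]/W\Z[i]$. For $x\in\Gamma$, let $\tilde x\in\Z[i]$ be the representative with real and imaginary parts in $(-N/2,N/2)$.

\begin{definition}[Generic points]
A Gaussian integer $b$ is \emph{generic} if $|\overline{u'}\,b-u\,\overline b|\ge N^4$ for all $u,u'\in U$.
\end{definition}

Taking $u=u'=1$ shows that a generic $b$ has $|b|\ge N^4/2$.

\begin{proposition}[A pseudorandom majorant]\label{majorant}
For each large $N$ there are a number $G\gg\kappa\log N$ and a function $\beta:\Z[i]\to[0,\infty)$ such that:
\begin{itemize}
\item[(i)] $\beta(z)=G$ for every Gaussian prime $z$ with $|z|>N$;
\item[(ii)] for any choice of generic $b=b(N)$ with $|b|\le N^5$, the function $\nu(x):=\beta(b+W\tilde x)$ is pseudorandom.
\end{itemize}
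\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{majorant}]
Constants may now depend on $A$. By \eqref{dense}, we can let $X\to\infty$ along a sequence for which $A$ has $\gg X^2/\log X$ elements in the disc $|z|\le X$. Choose a prime $N$ with $X^{1/5}\le N\le2X^{1/5}$, passing to a subsequence on which these primes are distinct.

Each map $z\mapsto\overline{u'}z-u\overline z$ is real-linear and non-zero, so the non-generic points lie in $O(1)$ strips of width $O(N^4)$. The disc therefore contains only $O(N^4X)=O(X^{9/5})$ of them. Thus the set $A'$ of generic elements of $A$ in the disc has size $\gg X^2/\log N$. Its elements are primes of modulus at least $N^4/2>W$, so they are coprime to $W$.

Let $\eps:=1/(4+4\max_j|v_j|)$. Cover the disc by $O(X^2/(WN)^2)$ squares of side $\eps WN/2$, and sort the elements of $A'$ by square and by residue class modulo $W$. This gives $O(\kappa X^2/N^2)$ cells, so some cell contains $\gg N^2/(\kappa\log N)$ elements of $A'$. Let $b$ be one of them. Then
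\[
Y:=\{y\in\Z[i]:|y|\le\eps N,\ b+Wy\in A'\}\quad\text{satisfies}\quad|Y|\gg\frac{N^2}{\kappa\log N}.
\]

Take $\nu$ from Proposition \ref{majorant}, and set $f(x):=G$ if $\tilde x\in Y$ and $f(x):=0$ otherwise. Then $0\le f\le\nu$ and $\E(f)=G|Y|/N^2\gg1$. By Theorem \ref{relative}, $\Lambda(f)\gg1$. The terms with $r=0$ contribute at most $(\max\nu)^k/N=o(1)$. So there are $x\in\Gamma$, a non-zero $r\in Z$, and $y_1,\ldots,y_k\in Y$ with $y_j\equiv x+rv_j\pmod N$.

Since $v_1=0$ and $v_2=1$, the number $d:=y_2-y_1$ is congruent to $r$ modulo $N$. As $|d|\le2\eps N<N$, it is a non-zero rational integer. Each $y_j-y_1-dv_j$ is a multiple of $N$ of modulus at most $2\eps N(1+|v_j|)<N$, and so vanishes. Hence $A'$ contains the points
\[
b+Wy_j=(b+Wy_1)+Wd\,v_j\qquad(1\le j\le k).
\]
The shape is symmetric, so replacing $d$ by $|d|$ does not change this set, which is therefore a constellation. Its points have modulus at least $N^4/2$, and letting $N\to\infty$ produces infinitely many constellations.
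\end{proof}

\section{Proof of Proposition \ref{majorant}}

In this section $\fa,\fb,\fd,\fe,\fq$ always denote squarefree ideals of $\Z[i]$ coprime to $W$. We write $\omega(\fq)$ for the number of prime factors of $\fq$, and $\phi(\fq):=\prod_{\fp\mid\fq}(\Nm\fp-1)$. For $z\in\Z[i]$ define the normalized Ramanujan sums
\[
\xi_\fp(z):=\begin{cases}-1&\text{if }\fp\mid z,\\ 1/\phi(\fp)&\text{if }\fp\nmid z,\end{cases}
\qquad\xi_\fq:=\prod_{\fp\mid\fq}\xi_\fp.
\]
Thus $|\xi_\fq|\le1$, and $\xi_\fp$ has mean zero on $\Z[i]/\fp$. With $R:=N^{1/(12M)}$, Selberg's weight is
\[
\beta(z):=\frac1G\Big(\sum_{\Nm\fq\le R}\xi_\fq(z)\Big)^2,\qquad\text{where }G:=\sum_{\Nm\fq\le R}\frac1{\phi(\fq)}.
\]

We first dispose of the easy assertions. If $z$ is a Gaussian prime with $|z|>N$, then $\xi_\fq(z)=1/\phi(\fq)$ whenever $\Nm\fq\le R$. So $\beta(z)=G$, which is (i). Next, $1/\phi(\fq)$ is the sum of $1/\Nm\fn$ over the ideals $\fn$ with radical $\fq$, and $1/\kappa$ is the same sum over the ideals all of whose prime factors divide $W$. Hence
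\[
\frac G\kappa\ge\sum_{1\le\Nm\fn\le R}\frac1{\Nm\fn}=\frac14\sum_{0<|z|^2\le R}\frac1{|z|^2}\asymp\log N,
\]
as required. In the other direction, $1/\phi(\fq)\le2^{\omega(\fq)}/\Nm\fq$, so $G\le N^{o(1)}$ by the divisor bound. If $z\neq0$ has $\tau(z)$ ideal divisors, then grouping the $\fq$ by their greatest common divisor with $z$ gives $\sum_{\Nm\fq\le R}|\xi_\fq(z)|\le\tau(z)G$. Thus $\beta(z)\le\tau(z)^2G$. Since $0<|b+W\tilde x|\le2N^5$, it follows that $\max\nu\le N^{o(1)}$.

It remains to prove \eqref{line}. We use the Gaussian form of the expansion in \cite{rr,ramare}.

\begin{lemma}[Expansion of the weight]\label{expand}
We have $\beta=\sum_{\Nm\fq\le R^2}c_\fq\xi_\fq$, where $c_{(1)}=1$ and $|c_\fq|\le3^{\omega(\fq)}$.
\end{lemma}

\begin{proof}
Since $(\xi_\fp+1)(\xi_\fp-1/\phi(\fp))=0$, we have
\[
\xi_\fp^2=\frac1{\phi(\fp)}+\theta_\fp\xi_\fp,\qquad\text{where }\theta_\fp:=\frac1{\phi(\fp)}-1\in[-1,0].
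\]
Expand the square defining $\beta$, and in each product $\xi_{\fq_1}\xi_{\fq_2}$ apply this identity at every common prime factor. Write $\fq_1=\fa\fd\fe$ and $\fq_2=\fb\fd\fe$, where $\fe$ collects the common primes at which the first term is chosen and $\fd$ those at which the second is chosen. The resulting term is a multiple of $\xi_{\fa\fb\fd}$, and we obtain the expansion with
\[
c_\fq=\frac1G\sum_{\fa\fb\fd=\fq}\ \prod_{\fp\mid\fd}\theta_\fp
\sum_{\substack{\fe\text{ coprime to }\fq\\ \Nm(\fa\fd\fe),\,\Nm(\fb\fd\fe)\le R}}\frac1{\phi(\fe)}.
\]
There are $3^{\omega(\fq)}$ factorizations $\fa\fb\fd=\fq$. The inner sum lies in $[0,G]$, and it equals $G$ when $\fq=(1)$.
\end{proof}

Fix $m\le M$ distinct pairs $(a_j,u_j)\in\Gamma\times U$. All bounds below are uniform in these pairs and in $b$. As $r$ runs through $0,\ldots,N-1$, each coordinate of $a_j+ru_j$ wraps around modulo $N$ only $O(1)$ times. So this range splits into $O(1)$ intervals $I$, on each of which the representative of $a_j+ru_j$ is $a'_j+ru_j$ for every $j$, with fixed Gaussian integers $a'_j=O(N)$ reducing to $a_j$. Put
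\[
\alpha_j:=b+Wa'_j=b+O(N^3),\qquad z_j(r):=\alpha_j+rWu_j.
\]
It suffices to prove that, for each of these intervals,
\begin{equation}\label{goal}
\sum_{r\in I}\prod_{j=1}^m\beta(z_j(r))=(1+o(1))|I|+O(N^{1/2}).
\end{equation}

Eliminating $r$ between two of the forms, or between a form and a conjugate form, gives the constants
\begin{align*}
\rho_{jl}&:=u_lz_j(r)-u_jz_l(r)=u_l\alpha_j-u_j\alpha_l&&(j\ne l),\\
\rho'_{jl}&:=\overline{u_l}\,z_j(r)-u_j\overline{z_l(r)}=\overline{u_l}\,\alpha_j-u_j\overline{\alpha_l}&&(\text{all }j,l).
\end{align*}
None of them vanishes. Indeed, if $j\neq l$ and $u_j=u_l$, then $\rho_{jl}=u_jW(a'_j-a'_l)\ne0$ because the pairs are distinct. If $u_j\ne u_l$, then $\rho_{jl}=(u_l-u_j)b+O(N^3)\ne0$ because $|b|\ge N^4/2$. Finally $\rho'_{jl}=\overline{u_l}\,b-u_j\overline b+O(N^3)\ne0$ because $b$ is generic. The product $\Delta$ of the norms of all these constants is therefore a positive integer of size at most $N^{O(1)}$. It has at most $\log\Delta/\log w$ prime factors exceeding $w=\log N$, so
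\begin{equation}\label{small}
\sum_{p>w}\frac1{p^2}+\sum_{p>w,\ p\mid\Delta}\frac1p\ll\frac1w+\frac{\log N}{w\log w}=o(1).
\end{equation}

For a prime $p>w$, let $J_p$ be the set of pairs $(j,\fp)$ with $1\le j\le m$ and $\fp\mid p$; it has at most $2m$ elements. For $S\subseteq J_p$ define the local average
\[
\sigma_p(S):=\E\Big(\prod_{(j,\fp)\in S}\xi_\fp(z_j(r))\,\Big|\,r\in\Z/p\Z\Big).
\]

\begin{lemma}[Local averages are small]\label{local}
Let $p>w$ and $\emptyset\ne S\subseteq J_p$. Then $\sigma_p(S)=O(1/p)$, and if $p\nmid\Delta$ then $\sigma_p(S)=O(1/p^2)$.
\end{lemma}

\begin{proof}
Say that $(j,\fp)\in J_p$ \emph{occurs} at $r$ if $\fp\mid z_j(r)$. The factor $\xi_\fp(z_j(r))$ is $-1$ if the pair occurs, and $O(1/p)$ otherwise. For large $N$ we have $\fp\nmid Wu_j$, so each pair occurs for at most one $r\in\Z/p\Z$. This gives the first bound.

Now let $p\nmid\Delta$. If $(j,\fp)$ and $(l,\fp)$ occur at the same $r$, with $j\ne l$, then $\fp\mid\rho_{jl}$. If $(j,\fp)$ and $(l,\overline\fp)$ occur at the same $r$, for any $j$ and $l$, then $\fp\mid\rho'_{jl}$. Both are impossible, so distinct pairs never occur together. When $|S|\ge2$, the product is thus $O(1/p)$ for at most $|S|$ values of $r$ and $O(1/p^2)$ for the rest, which gives the second bound.

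Finally let $S=\{(j,\fp)\}$. If $\Nm\fp=p$, then $z_j(r)$ runs over all of $\Z[i]/\fp$, and $\sigma_p(S)=0$. If $\Nm\fp=p^2$, then $\fp=\overline\fp$, so the pair never occurs, since otherwise $\fp\mid\rho'_{jj}$. In this case $\sigma_p(S)=1/(p^2-1)$.
\end{proof}

We can now prove \eqref{goal}. By Lemma \ref{expand}, its left-hand side is
\[
\sum_{\Nm\fq_1,\ldots,\Nm\fq_m\le R^2}c_{\fq_1}\cdots c_{\fq_m}\sum_{r\in I}\prod_{j=1}^m\xi_{\fq_j}(z_j(r)).
\]
A tuple $(\fq_1,\ldots,\fq_m)$ is determined by the sets $S_p:=\{(j,\fp)\in J_p:\fp\mid\fq_j\}$, $p>w$. The innermost product is bounded by $1$ in absolute value and has period $\prod_{p:S_p\ne\emptyset}p\le R^{2m}$ in $r$. By the Chinese remainder theorem its mean over a period is $\prod_p\sigma_p(S_p)$. The sum over $I$ is therefore
\[
|I|\prod_{p>w}\sigma_p(S_p)+O(R^{2m}).
\]
There are $O(R^2)$ ideals of norm at most $R^2$, and $|c_\fq|\le3^{\omega(\fq)}\le\Nm\fq\le R^2$. So the error terms add up to $O(R^{6m})=O(N^{1/2})$.

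In the main term, the tuple of unit ideals contributes exactly $|I|$. Since $|c_{\fq_1}\cdots c_{\fq_m}|\le\prod_p3^{|S_p|}$, the other tuples together contribute at most
\[
|I|\bigg(\prod_{p>w}\Big(1+\sum_{\emptyset\ne S\subseteq J_p}3^{|S|}|\sigma_p(S)|\Big)-1\bigg)
\]
in absolute value. By Lemma \ref{local} and \eqref{small}, the product is $1+o(1)$. This proves \eqref{goal}, and with it Proposition \ref{majorant} and Theorem \ref{main}. \qed

\section{Discussion}

The argument also yields constellations that are small compared with their distance from the origin. The exponents $4$ and $5$ in the last two sections may be replaced by $\ell$ and $\ell+1$ for any fixed $\ell\ge4$. The constellations found then have $|a|\ge N^\ell/2$ and $r\le WN\le N^3$, so one can require $r\le|a|^\gamma$ in Theorem \ref{main} for any fixed $\gamma>0$. A result of this kind was already proved in \cite{kmmsy}.

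Two things outside Theorem \ref{main} are given up for the sake of brevity. Definition \ref{pseudo} asks for an estimate on every line and for the bound $\nu\le N^{o(1)}$, so Theorem \ref{relative} does not replace the relative theorem of \cite{cfz}, which assumes only averaged estimates and allows much sparser measures. Also, our dilations $r$ are short and are multiples of the large number $W$, so we do not recover the lower bound of order $X^3/\log^kX$ proved in \cite{kmmsy} for the number of constellations up to height $X$.

Finally, one may ask whether transference can be dropped altogether. The recently announced proof of Erd\H os's conjecture on arithmetic progressions \cite{openai} would give the Green--Tao theorem from the density of the primes alone. To do the same for Theorem \ref{main} one would need Theorem \ref{fk} at densities of order $1/\log L$, and we know of no such bound for general shapes.

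\end{document}
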